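\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbf 1}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\si}{\sigma}
\newcommand{\vv}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Limit theorems for SDEs with irregular drifts]{A short proof of the limit theorems for SDEs with irregular drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao and Hao proved a strong law of large numbers and a central limit theorem, both with rates, for additive functionals of SDEs whose drifts are H\"older continuous or piecewise continuous. We obtain all three of their theorems from one short argument which uses no continuity of the drift. Exponential ergodicity comes from a Girsanov transformation with a bounded integrand, and the rate in the central limit theorem from a scalar recursion for characteristic functions. The argument covers locally bounded measurable drifts and measurable observables of polynomial growth, and it gives the rate $t^{-1/4}$ in place of $t^{-1/4+\varepsilon}$.
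\end{abstract}

\maketitle

\section{Introduction and main results}

For an ergodic Markov process, the law of large numbers (LLN) identifies the limit of time averages, and the central limit theorem (CLT) describes the error. Quantitative versions are usually proved in two stages. One first shows that the process forgets its starting point quickly, and then approximates the additive functional by a martingale. The approximation goes back to Gordin and Lif\v{s}ic \cite{GL}; general criteria can be found in \cite{Kulik,Sh}.

Bao and Hao \cite[Theorems 1.2, 1.4 and 1.7]{BH} carried out this programme for three classes of SDEs with irregular drifts. They obtained the rate $t^{-1/2+\vv}$ in the LLN and the rate $t^{-1/4+\vv}$ in the CLT. Their first stage consists of three contraction estimates in Wasserstein-type distances. These require a splitting of the noise, a reflection coupling, two specially designed test functions and, for discontinuous drifts, a change of variables which removes the jumps. Their second stage relies on the Berry--Esseen theorem for martingales \cite[Theorem 3.10]{HH}.

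The literature offers another route, through weighted total variation and Harris' theorem \cite{HM}. Its main difficulty is to show that transition probabilities from different points overlap. For rough drifts in dimension $d>1$, this is commonly deduced from Gaussian heat kernel bounds or from the Krylov--Safonov Harnack inequality; see the survey \cite{Ver21}. Xie and Zhang \cite{XZ}, who impose a growth bound on the drift, go through the strong Feller property and irreducibility instead. A rate in the CLT then calls for a further substantial result, such as the martingale theorem just mentioned or the spectral perturbation theory of \cite{Herve,HP}.

We follow the outline of this second route, but replace both of these inputs by direct computations. The overlap is obtained from one auxiliary SDE with a Lipschitz coefficient, and the rate in the CLT from a Taylor expansion and a telescoping sum. The required form of Harris' theorem is proved as well. We state the LLN and the CLT in the next two subsections, and recover the theorems of \cite{BH} in the third.

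\subsection{LLN for SDEs with locally bounded drifts}

Let $(W_t)_{t\ge0}$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\mathscr F,(\mathscr F_t)_{t\ge0},\PP)$ satisfying the usual conditions, and consider
\begin{equation}\label{sde}
\dd X_t=b(X_t)\,\dd t+\si(X_t)\,\dd W_t .
\end{equation}
Our hypotheses on $b:\R^d\to\R^d$ and $\si:\R^d\to\R^d\otimes\R^d$ are the following.
\begin{enumerate}
\item[$({\bf L}_b)$] $b$ is Borel measurable and locally bounded, and for some $c_0,c_1>0$,
\[
\la x,b(x)\ra\le c_0-c_1|x|^2,\qquad x\in\R^d.
\]
\item[$({\bf H}_\si)$] For some $K_\si>0$ and $\kappa\ge1$, and all $x,y\in\R^d$,
\[
\|\si(x)-\si(y)\|_{\rm HS}^2\le K_\si|x-y|^2,\qquad
\kappa^{-1}|y|^2\le\la(\si\si^*)(x)y,y\ra\le\kappa|y|^2 .
\]
\end{enumerate}

\begin{remark}\label{wp}
As in \cite{BH}, well-posedness is taken from the literature. For locally bounded Borel $b$ and under $({\bf H}_\si)$, equation \eqref{sde} has a strong solution $X^x$ from each $x$, up to explosion. Any continuous adapted process which solves \eqref{sde} from $x$ up to a stopping time agrees with $X^x$ until that time. See \cite{Ver81} and \cite[Theorems 1.1 and 1.3]{Zhang}, of which we use only these two assertions. Explosion is excluded by the computation leading to \eqref{lyap} below. As usual, it follows that uniqueness in law holds and that the solutions form a Markov process. We write $P_t(x,\cdot)$ for the law of $X_t^x$ and $P_tg(x)=\E g(X_t^x)$.

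Beyond this and basic stochastic calculus, we quote only Burkholder's inequality and Esseen's smoothing inequality. Both are stated where they are used.
\end{remark}

For $p\ge2$, put $V_p(x)=1+|x|^p$, and let $\mathscr B_p$ be the space of Borel functions $f:\R^d\to\R$ with $\|f\|_p:=\sup_x|f(x)|/V_p(x)<\infty$. We write $\nu(f)=\int f\,\dd\nu$ and
\[
A_t^{f,x}=\frac1t\int_0^tf(X_s^x)\,\dd s .
\]

\begin{theorem}\label{LLN}
Under $({\bf L}_b)$ and $({\bf H}_\si)$, the SDE \eqref{sde} has exactly one invariant probability measure $\mu$, and all moments of $\mu$ are finite. For $f\in\mathscr B_p$, $x\in\R^d$ and $\vv\in(0,1/2)$, there is a random time $T_\vv\ge1$, with finite moments of all orders, such that almost surely
\[
\big|A_t^{f,x}-\mu(f)\big|\le t^{-\frac12+\vv},\qquad t\ge T_\vv .
\]
\end{theorem}

\begin{remark}
Our overlap estimate belongs to the method of coupling by change of measure \cite{ATW}. For additive noise, it is well known that one can close the gap between two starting points linearly in time; see, e.g., \cite[Section 1]{Od}. For multiplicative noise and one-sided Lipschitz drifts, Wang \cite{Wang} used an attracting drift whose strength blows up at the terminal time. We use a variant of his construction. The second process borrows the drift of the first, so the regularity of $b$ plays no role. The gap is written as $(1-t)U_t$, so the singularity disappears. The passage from overlap to ergodicity is the argument of Hairer and Mattingly \cite{HM}.
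\end{remark}

\subsection{CLT for SDEs with locally bounded drifts}

For $f\in\mathscr B_p$ with $\mu(f)=0$, put $\bar A_t^{f,x}=\sqrt t\,A_t^{f,x}$. In the notation of \cite{BH}, let
\[
R_f(x)=\int_0^\infty P_tf(x)\,\dd t,\qquad
\varphi_f(x)=\E\Big|\int_0^1f(X_s^x)\,\dd s+R_f(X_1^x)-R_f(x)\Big|^2,
\]
and $\si_*=\mu(\varphi_f)^{1/2}$. These quantities are shown to be finite in Section \ref{sec2}. Let $\Phi_v$ be the distribution function of $N(0,v^2)$, so that $\Phi_0=\I_{[0,\infty)}$. Set $\theta_v(z)=1$ for $v>0$, and $\theta_0(z)=1\wedge|z|$.

\begin{theorem}\label{CLT}
Let $({\bf L}_b)$ and $({\bf H}_\si)$ hold, and let $f\in\mathscr B_p$ satisfy $\mu(f)=0$. Then, for every $x\in\R^d$,
\begin{equation}\label{BE}
\sup_{z\in\R}\,\theta_{\si_*}(z)\big|\PP(\bar A_t^{f,x}\le z)-\Phi_{\si_*}(z)\big|\le C_0\,t^{-\frac14},\qquad t\ge1 .
\end{equation}
The constant $C_0$ depends only on the coefficients, on $p$ and $\si_*$, and on upper bounds for $\|f\|_p$ and $|x|$. If $\si_*=0$, then \eqref{BE} holds with $t^{-1/2}$ in place of $t^{-1/4}$.
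\end{theorem}

\begin{remark}
The idea of showing that a characteristic function nearly solves the equation of the Gaussian one is familiar from Tikhomirov \cite{Tik}. For Markov chains, an estimate like our Proposition \ref{char} was derived from martingale differences by Herv\'e \cite{Herve}; see also Jan \cite{Jan}. In \cite{Herve,HP} it is combined with the Keller--Liverani perturbation theorem to reach the rate $n^{-1/2}$ in discrete time. The estimate alone already improves on the rate in \cite{BH}. We do not claim that the exponent $1/4$ is optimal.
\end{remark}

\subsection{LLN and CLT for H\"older continuous or piecewise continuous drifts}

The diffusion coefficient in \cite{BH} satisfies $({\bf H}_\si)$, and the drift satisfies one of the three conditions below. All constants in them are positive, and the displayed inequalities hold for all $x,y$.
\begin{enumerate}
\item[$({\bf H}_b)$] $b=b_0+b_1$, where $b_0$ is globally $\alpha$-H\"older for some $\alpha\in(0,1)$, $b_1$ is locally Lipschitz, and
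\[
2\la x-y,b_1(x)-b_1(y)\ra\le\big(\lambda_1\I_{\{|x-y|\le\ell_0\}}-\lambda_2\I_{\{|x-y|\ge\ell_0\}}\big)|x-y|^2 .
\]
\item[$({\bf H}_b')$] $b=b_0+b_1$, where $b_0$ is as above, $b_1$ is Borel measurable, and
\[
2\la x-y,b_1(x)-b_1(y)\ra\le\lambda|x-y|^2,\qquad \la x,b_1(x)\ra\le C^*-\lambda^*|x|^2 .
\]
\item[$({\bf A}_b)$] $d=1$, and finitely many points cut $\R$ into open intervals, on each of which $b$ is one-sided Lipschitz and is Lipschitz on bounded subsets. Moreover, for some $\vv^\star\in(0,1/2]$,
\[
\vv^\star|b(x)|(1+|x|)+xb(x)\le C^\star-\lambda^\star x^2 .
\]
\end{enumerate}
The observables in \cite{BH} belong to the classes $C_{p,\theta}(\R^d)$, with $p\ge2$ and $\theta\in(0,1]$, defined by
\[
\|f\|_{p,\theta}:=\sup_{x\ne y}\frac{|f(x)-f(y)|}{(1\wedge|x-y|^\theta)(1+|x|^p+|y|^p)}<\infty .
\]
Every Lipschitz function lies in $C_{2,1}(\R^d)$, because $|x-y|\le1+|x|^2+|y|^2$.

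\begin{theorem}\label{main}
Let $({\bf H}_\si)$ hold, together with any one of $({\bf H}_b)$, $({\bf H}_b')$ and $({\bf A}_b)$. Then the conclusions of Theorem \ref{LLN} hold for every $f\in C_{p,\theta}(\R^d)$. If in addition $\mu(f)=0$, then \eqref{BE} holds with a constant which depends on $f$ and $x$ only through $\|f\|_{p,\theta}$, $\si_*$ and $|x|$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.2]{BH} (the LLN under $({\bf H}_b)$ for Lipschitz $f$), \cite[Theorem 1.4]{BH} (the CLT under $({\bf H}_b')$) and \cite[Theorem 1.7]{BH} (both results under $({\bf A}_b)$). The Wasserstein contraction estimates, which serve as intermediate steps in \cite{BH}, are neither used nor reproved here.
\end{remark}

Section \ref{sec2} establishes exponential ergodicity and deduces Theorem \ref{LLN}. Section \ref{sec3} estimates the characteristic function and deduces Theorem \ref{CLT}. Section \ref{sec4} checks that the three conditions above imply $({\bf L}_b)$, which gives Theorem \ref{main}.

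\section{Proof of Theorem \ref{LLN}}\label{sec2}

Both limit theorems rest on the following estimate.

\begin{proposition}\label{erg}
Under $({\bf L}_b)$ and $({\bf H}_\si)$, there is exactly one invariant probability measure $\mu$. For each $q\ge2$ we have $\mu(V_q)<\infty$, and there are $C>0$ and $\rho\in(0,1)$ such that
\begin{equation}\label{mix}
|P_tg(x)-\mu(g)|\le C\rho^t\|g\|_qV_q(x),\qquad g\in\mathscr B_q,\ x\in\R^d,\ t\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
For a suitable $K_q>0$, the generator $\mathscr L$ of \eqref{sde} satisfies
\[
\mathscr LV_q(x)\le q|x|^{q-2}\big(c_0+\tfrac12(d+q-2)\kappa-c_1|x|^2\big)\le c_1\big(K_q-V_q(x)\big).
\]
It\^o's formula for $\e^{c_1t}V_q(X_t)$, localization and Fatou's lemma show that there is no explosion and that
\begin{equation}\label{lyap}
P_tV_q\le\e^{-c_1t}V_q+K_q,\qquad t\ge0 .
\end{equation}

\emph{Step 1: overlap.} We show that for each $\ell>0$ there is $\delta\in(0,1)$ such that
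\begin{equation}\label{overlap}
P_1(x,A)-P_1(y,A)\le1-\delta\qquad\text{for all Borel sets $A$ and all }|x|,|y|\le\ell .
\end{equation}
Write $X=X^x$, and consider on $[0,1]$ the equation
\[
\dd U_t=\frac{\si(X_t+(1-t)U_t)-\si(X_t)}{1-t}\,\dd W_t,\qquad U_0=y-x,
\]
with the coefficient set to $0$ at $t=1$. As a function of $U_t$, this random coefficient vanishes at the origin and is Lipschitz with constant $\sqrt{K_\si}$, uniformly in $(t,\omega)$. So there is a continuous solution on the closed interval $[0,1]$. The process $Y_t:=X_t+(1-t)U_t$ satisfies
\begin{equation}\label{bridge}
Y_0=y,\qquad Y_1=X_1,\qquad \dd Y_t=\big(b(X_t)-U_t\big)\,\dd t+\si(Y_t)\,\dd W_t .
\end{equation}

It remains to correct the drift of $Y$. By It\^o's formula,
\[
\Gamma_t:=|X_t|^2+\e^{K_\si(1-t)}|U_t|^2+(2c_0+d\kappa)(1-t),\qquad t\in[0,1],
\]
has nonpositive drift, so it is a nonnegative supermartingale. Choose $N=N(\ell)$ such that $\Gamma_0\le N/2$ whenever $|x|,|y|\le\ell$, and let $\tau=1\wedge\inf\{t:\Gamma_t\ge N\}$. The maximal inequality gives $\PP(\tau<1)\le1/2$. Before $\tau$, the processes $X$, $U$ and $Y$ are bounded by $2\sqrt N$. Hence
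\[
h_t:=\si(Y_t)^{-1}\big(b(X_t)-U_t-b(Y_t)\big)\I_{\{t<\tau\}}
\]
is bounded by a constant $H=H(\ell)$. Consequently
\[
Z:=\exp\Big(-\int_0^1\la h_t,\dd W_t\ra-\frac12\int_0^1|h_t|^2\,\dd t\Big)
\]
satisfies $\E Z=1$ and $\E Z^{-1}\le\e^{H^2}$.

By Girsanov's theorem, $B_t=W_t+\int_0^th_s\,\dd s$ is a Brownian motion under $\Q=Z\,\PP$. By \eqref{bridge}, $\dd Y_t=b(Y_t)\,\dd t+\si(Y_t)\,\dd B_t$ up to time $\tau$. Thus $Y$ agrees on $[0,\tau]$ with the solution from $y$ driven by $B$ (Remark \ref{wp}). Since $Y_1=X_1$, the event $F=\{X_1\in A,\ \tau=1\}$ has $\Q(F)\le P_1(y,A)$. The Cauchy--Schwarz inequality now gives
\[
P_1(x,A)\le\tfrac12+\PP(F)\le\tfrac12+\big(\Q(F)\,\E Z^{-1}\big)^{1/2}\le\tfrac12+\big(\e^{H^2}P_1(y,A)\big)^{1/2}.
\]
Take $\delta=\e^{-H^2}/16$. Then either $P_1(y,A)\ge\delta$ or $P_1(x,A)\le3/4$, and \eqref{overlap} holds in both cases.

\emph{Step 2: contraction.} Write $V=V_q$, $K=K_q$, $\gamma=\e^{-c_1}$ and $\ell=4K/(1-\gamma)$. Take $\delta$ from Step 1, and set
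\[
\beta=\frac{4K}{\delta},\qquad \rho=1-\frac{2K}{\beta+\ell}\in(0,1),\qquad [g]=\sup_{x,y}\frac{|g(x)-g(y)|}{\beta+V(x)+V(y)}\le\|g\|_q .
\]
We claim that $[P_1g]\le\rho[g]$. Fix $x,y$, put $w=V(x)+V(y)$, and let $\nu_+-\nu_-$ be the Jordan decomposition of $P_1(x,\cdot)-P_1(y,\cdot)$. Then $\nu_+\le P_1(x,\cdot)$ and $\nu_-\le P_1(y,\cdot)$. The two measures have the same mass $m\le1$, which we may assume positive. By \eqref{lyap},
\[
|P_1g(x)-P_1g(y)|=\frac1m\Big|\iint\big(g(x')-g(y')\big)\,\nu_+(\dd x')\,\nu_-(\dd y')\Big|\le[g]\,(m\beta+2K+\gamma w).
\]
If $w\le\ell$, then $|x|,|y|\le\ell$, and \eqref{overlap} gives $m\beta\le\beta-4K$. If $w>\ell$, we use instead $\gamma w=w-4Kw/\ell$. In either case,
\[
m\beta+2K+\gamma w\le\beta+w-2K\max\{1,w/\ell\}\le\rho\,(\beta+w),
\]
which proves the claim. By \eqref{lyap}, $\|P_sg\|_q\le(1+K)\|g\|_q$ for all $s\ge0$. Applying the claim $\lfloor t\rfloor$ times to $P_{t-\lfloor t\rfloor}g$, we get
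\begin{equation}\label{two}
|P_tg(x)-P_tg(y)|\le C\rho^t\|g\|_q\big(V(x)+V(y)\big).
\end{equation}

\emph{Step 3: the invariant measure.} Integrating \eqref{two} against $P_s(x,\dd y)$ gives $|P_tg(x)-P_{t+s}g(x)|\le C'\rho^t\|g\|_qV(x)$, uniformly in $s$. So $P_t(x,\cdot)$ converges in total variation to a probability measure $\mu$, which by \eqref{two} does not depend on $x$. For bounded $g$ we have $\mu(P_sg)=\lim_tP_{t+s}g(x)=\mu(g)$, so $\mu$ is invariant. Any invariant probability measure $\nu$ satisfies $\nu(g)=\lim_t\nu(P_tg)=\mu(g)$, so $\mu$ is unique. Truncating $V$ and using \eqref{lyap} gives $\mu(V)\le K$. Finally, integrating \eqref{two} against $\mu(\dd y)$ gives \eqref{mix}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LLN}]
Subtracting a constant, we may assume $\mu(f)=0$. By \eqref{mix}, $R_f$ is well defined, with $\|R_f\|_p\le C\|f\|_p$ and $R_f-P_1R_f=\int_0^1P_sf\,\dd s$. Write $X=X^x$ and $S_t=\int_0^tf(X_s)\,\dd s$. For integers $n\ge0$, put
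\[
M_n=S_n+R_f(X_n)-R_f(x),\qquad D_{n+1}=M_{n+1}-M_n,\qquad \eta_n=\sup_{n\le t\le n+1}|S_t-M_n| .
\]
Both $|D_{n+1}|$ and $\eta_n$ are at most $\int_n^{n+1}|f(X_s)|\,\dd s+|R_f(X_{n+1})|+|R_f(X_n)|+|R_f(x)|$. So Jensen's inequality and \eqref{lyap} give
\begin{equation}\label{mom}
\sup_{n\ge0}\E\big(|D_{n+1}|^r+\eta_n^r\big)\le C_r\|f\|_p^r\,V_{pr}(x),\qquad r\ge1 .
\end{equation}
Since $\varphi_f(x)=\E D_1^2$, it follows that $\|\varphi_f\|_{2p}\le C_2\|f\|_p^2$ and $\si_*<\infty$. By the Markov property,
\begin{equation}\label{mart}
\E(D_{n+1}\,|\,\mathscr F_n)=0,\qquad \E(D_{n+1}^2\,|\,\mathscr F_n)=\varphi_f(X_n).
\end{equation}

Thus $(M_n)$ is a martingale with $M_0=0$. For $r\ge2$, Burkholder's inequality \cite[Theorem 2.10]{HH} states that $\E|M_n|^r\le c_r\E(\sum_{k=1}^nD_k^2)^{r/2}$, with $c_r$ depending only on $r$. By Jensen's inequality and \eqref{mom}, the right-hand side is $O(n^{r/2})$. Hence the events
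\[
E_n=\big\{|M_n|+\eta_n>n^{\frac12+\vv}\big\},\qquad n\ge1,
\]
satisfy $\PP(E_n)=O(n^{-r\vv})$ for every $r\ge2$. Let $T_\vv=1+\sup\{n:E_n\text{ occurs}\}$, with $\sup\emptyset=0$. Then $\PP(T_\vv>k)\le\sum_{n\ge k}\PP(E_n)$ decays faster than any power of $k$, so all moments of $T_\vv$ are finite. For $t\ge T_\vv$ and $n=\lfloor t\rfloor$, the event $E_n$ does not occur, and therefore $|S_t|\le|M_n|+\eta_n\le t^{1/2+\vv}$.
\end{proof}

\section{Proof of Theorem \ref{CLT}}\label{sec3}

We keep the notation of the preceding proof. In this section, $C$ and the constants in $O(\cdot)$ depend only on the quantities listed in Theorem \ref{CLT}.

\begin{proposition}\label{char}
In the setting of Theorem \ref{CLT}, if $\si_*>0$, then
\[
\big|\E\e^{\ii uS_t}-\e^{-\si_*^2u^2t/2}\big|\le C|u|,\qquad t\ge0,\quad 0<|u|\le1 .
\]
\end{proposition}

\begin{proof}
Put $\chi_n=\E\e^{\ii uM_n}$, $a=\e^{-\si_*^2u^2/2}$ and $g=\varphi_f-\si_*^2$. Expand $\e^{\ii uD_{n+1}}$ to second order, with remainder at most $|uD_{n+1}|^3/6$. By \eqref{mom}, \eqref{mart} and $a=1-\si_*^2u^2/2+O(u^4)$,
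\begin{equation}\label{rec}
\chi_{n+1}=a\chi_n-\tfrac12u^2\,\E\big(\e^{\ii uM_n}g(X_n)\big)+O(|u|^3).
\end{equation}
To bound the middle term, write
\[
\e^{\ii uM_n}=1+\sum_{k=1}^n\big(\e^{\ii uM_k}-\e^{\ii uM_{k-1}}\big).
\]
The $k$-th summand is $\mathscr F_k$-measurable and has modulus at most $|uD_k|$. Conditioning on $\mathscr F_k$ therefore gives
\[
\big|\E\big(\e^{\ii uM_n}g(X_n)\big)\big|\le|P_ng(x)|+|u|\sum_{k=1}^n\E\big|D_k\,P_{n-k}g(X_k)\big|\le C(\rho^n+|u|).
\]
For the last inequality we used \eqref{mix} with $q=2p$ and $\mu(g)=0$, together with the bound $\E(|D_k|V_{2p}(X_k))\le C$. That bound follows from the Cauchy--Schwarz inequality, \eqref{lyap} and \eqref{mom}.

So \eqref{rec} becomes $|\chi_{n+1}-a\chi_n|\le C(|u|^3+u^2\rho^n)$. We have $\chi_0=1$ and, by concavity, $1-a\ge(1-\e^{-\si_*^2/2})u^2$. Iteration yields
\[
|\chi_n-a^n|\le C\Big(\frac{|u|^3}{1-a}+\frac{u^2}{1-\rho}\Big)\le C|u| .
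\]
Finally, for $n=\lfloor t\rfloor$ we have $|\E\e^{\ii uS_t}-\chi_n|\le|u|\,\E\eta_n\le C|u|$ and $|a^n-a^t|\le1-a\le Cu^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CLT}]
Suppose first that $\si_*>0$. Esseen's smoothing inequality \cite[Chapter V, Theorem 2]{Petrov} provides an absolute constant $c$ such that, for every real random variable $\zeta$ and all $v,L>0$,
\[
\sup_{z\in\R}|\PP(\zeta\le z)-\Phi_v(z)|\le c\int_{-L}^L\big|\E\e^{\ii\xi\zeta}-\e^{-v^2\xi^2/2}\big|\frac{\dd\xi}{|\xi|}+\frac{c}{vL}.
\]
Take $\zeta=S_t/\sqrt t=\bar A_t^{f,x}$, $v=\si_*$ and $L=t^{1/4}$. By Proposition \ref{char} with $u=\xi/\sqrt t$, the integral is at most $CLt^{-1/2}$. Both terms are thus $O(t^{-1/4})$, which is \eqref{BE}.

Now suppose that $\si_*=0$, that is, $\mu(\varphi_f)=0$. By \eqref{mart} and \eqref{mix}, $\E M_n^2=\sum_{k=0}^{n-1}P_k\varphi_f(x)\le C$. Hence $\E|S_t|\le C$ by \eqref{mom}. For $z\neq0$, Markov's inequality gives
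\[
(1\wedge|z|)\big|\PP(\bar A_t^{f,x}\le z)-\Phi_0(z)\big|\le|z|\,\PP\big(|S_t|\ge|z|\sqrt t\big)\le Ct^{-1/2},
\]
and for $z=0$ the left-hand side vanishes.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec4}

Only the hypotheses remain to be compared.

\begin{proposition}\label{hyp}
Each of $({\bf H}_b)$, $({\bf H}_b')$ and $({\bf A}_b)$ implies $({\bf L}_b)$.
\end{proposition}

\begin{proof}
Taking $y=0$ in $({\bf H}_b)$ gives
\[
2\la x,b_1(x)\ra\le2|b_1(0)||x|+(\lambda_1+\lambda_2)\ell_0^2-\lambda_2|x|^2 .
\]
So $({\bf H}_b)$ implies $({\bf H}_b')$, with $\lambda=\lambda_1$ and $\lambda^*=\lambda_2/4$.

Under $({\bf H}_b')$, we have $\la x,b_0(x)\ra\le C(1+|x|^{1+\alpha})$ with $\alpha<1$, and the inequality in $({\bf L}_b)$ follows. To see that $b_1$ is locally bounded, let $|x|\le\ell$. For each of the finitely many vertices $y$ of the cube $[-\ell-1,\ell+1]^d$,
\[
\la x-y,b_1(x)\ra\le\la x-y,b_1(y)\ra+\tfrac12\lambda|x-y|^2\le C_\ell .
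\]
The left-hand side is affine in $y$, so it is at most $C_\ell$ on the whole cube. The cube contains the unit ball around $x$, whence $|b_1(x)|\le C_\ell$.

Under $({\bf A}_b)$, a bounded interval is the union of finitely many points and finitely many intervals on which $b$ is Lipschitz. So $b$ is Borel measurable and locally bounded. Dropping the term containing $\vv^\star$ gives $xb(x)\le C^\star-\lambda^\star x^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $C_{p,\theta}(\R^d)\subset\mathscr B_p$, so Theorems \ref{LLN} and \ref{CLT} apply by Proposition \ref{hyp}. If $\mu(f)=0$, then
\[
|f(x)|\le\int|f(x)-f(y)|\,\mu(\dd y)\le\|f\|_{p,\theta}\,\mu(V_p)\,V_p(x).
\]
Thus $\|f\|_p\le\mu(V_p)\|f\|_{p,\theta}$, which gives the stated dependence of the constant.
\end{proof}

\end{document}
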